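\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\>{\rangle}
\def\<{\langle}

\begin{document}

\title{Linear optical quantum computation with certainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a scheme for linear optical quantum computation in which no operation can fail. With passive optics, photon counting and feed-forward, any cluster state is prepared with probability one from a fixed supply of Bell pairs, proportional to its number of bonds. The scheme uses a ``merging'' of two photons, heralded by the first click of a continuous monitor, and a deterministic controlled-phase gate made from four merges. We prove that continuous monitoring is necessary for certainty. The worst-case constant is astronomically large, but it need not affect the mean cost, which we bring from the 52 Bell pairs per two-qubit gate of Browne and Rudolph to $44/3$. We also solve their problem of growing linear clusters optimally by Type-I fusion: the cost is $6.475\ldots$ Bell pairs per bond.
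\end{abstract}

\maketitle

\section{Introduction}

Knill, Laflamme and Milburn \cite{klm} showed that photon counting supplies all the nonlinearity that an optical quantum computer needs. Browne and Rudolph \cite{br} made the idea far cheaper by joining Bell pairs into cluster states with two ``fusion'' gates, each succeeding half of the time. On average they need 6.5 Bell pairs per bond of a linear cluster and 52 per two-qubit gate. Three questions remain: (i) whether failure can be eliminated, so that a fixed supply of photons is sure to be enough, (ii) what the best strategy for their Type-I fusion is, and (iii) how far the mean cost of a gate can be lowered.

In this article we answer the first two questions and make progress on the third. Our main result is the following.

\emph{There is a constant $C$ such that the cluster state of any graph with $E$ bonds and no isolated vertices can be prepared exactly, and with probability one, from $CE$ Bell pairs.}

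Every circuit with $G$ gates can therefore be run on $O(G)$ Bell pairs in the worst case, with no chance of failure.

Earlier proposals reduce the failure probability by enlarging the resource, and to our knowledge none reaches zero. Fusion can be boosted with ancillary photons \cite{grice,ewert,bartolucci,melkozerov}, or repeated on $n$ redundant pairs of photons \cite{br,lim,lee}. Repetition fails with probability $2^{-n}$, and no stabilizer code improves on this if the logical measurement is assembled from ordinary two-photon Bell measurements \cite{reiss}. Closest to our gate are the fusion of Yamazaki and Azuma \cite{yamazakiazuma}, which acts on $d$-level photons and fails with probability $1/d$ without ancillas, and its use by Yamazaki \cite{yamazaki} to make qubit clusters from given qudit states. We take from these works the idea of spending spare dimensions on the success of a qubit gate.

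Our only source of light is a supply of Bell pairs. We allow passive interferometers, vacuum modes, photon counters and feed-forward, all ideal. We also allow the ``bleeding'' of Bartolucci \emph{et al.} \cite{bartolucci}, in which light is tapped off weakly until a detector clicks, and we take it to its continuous limit. With discrete taps, the same $CE$ pairs give the exact state with a heralded failure probability as small as desired. The limit cannot be dispensed with, since we show that discrete rounds of counting cannot make even a three-photon GHZ state with certainty.

Let us recall the facts about cluster states that we need \cite{clusterqc}. The cluster state of a graph has amplitude $\prod(-1)^{z_uz_v}$ on the basis state $|z\>$, where the product runs over the bonds $uv$. (We omit normalization where it does not matter.) Single-qubit measurements on a cluster with $O(G)$ bonds simulate any circuit of $G$ gates. Measuring $\sigma_x$ on a vertex with two neighbors fixes the sum of their bits modulo 2. A further $\sigma_x$ measurement on one of the neighbors leaves the other with the bonds of both, up to known phases. Throughout, known phases on a single photon are undone with phase shifters.

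We begin with the merging operation. By a \emph{pointer} we mean one photon spread evenly over $M$ modes, and possibly entangled with other systems,
\begin{equation}
|\Psi\>=\frac{1}{\sqrt M}\sum_{t}|t\>|\Phi_t\>,\qquad \<\Phi_t|\Phi_t\>=1 .
\end{equation}
Take two independent pointers with $M=kM'$ and $M'$ modes. Give each mode $t$ of the first a partner $t'$ in the second, so that each mode of the second is used $k$ times. Tap the modes of the two pointers with reflectivities $r$ and $r'$, where $r/(1-r)=\eta$ and $r'/(1-r')=k\eta$. Split the light tapped from each $t'$ into $k$ equal parts, and mix each part with the light from one of its partners on a 50:50 beam splitter followed by counters.

Put $c^2=(1-r)(1-r')$. Each pointer holds exactly one photon, so the Kraus operator for no click is $c$ times the identity, and the tap can be repeated. The Kraus operators for one click are
\begin{equation}
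c\sqrt{\eta/2}\,(a_t\pm a_{t'}),
\end{equation}
with total probability $c^2(1+k)\eta$. Two photons are counted with probability $c^2k\eta^2$. If we stop at the first detection, it therefore involves a single photon with probability greater than $1-\eta$. Continuous monitoring is the limit $\eta\to0$, with the time per tap proportional to $\eta$. In this limit a single click occurs with probability one, and it leaves the state
\begin{equation}\label{merge}
\sum_u|u\>|\Phi_u\>|\Phi'_{t'}\>\ \pm\ \sum_{u'}|u'\>|\Phi_t\>|\Phi'_{u'}\> .
\end{equation}
This is a pointer with $M+M'$ modes. We call the operation a \emph{merge}.

We choose the partners, but we have no control over which pair $(t,t')$ clicks. All that follows consists of choosing partners so that every outcome is acceptable. We often use a simple fact for $k=1$: if a set of modes is marked in each pointer, and neither set exceeds half of the modes, then the partners can be chosen so that no two marked modes are paired.

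We next use merges to perform a controlled-phase (CZ) gate. The qubits are redundantly encoded in \emph{blocks} of $n$ photons. Each photon has $D=2^m$ modes, labeled by strings $x=(z,g)\in\mathbb F_2^m$, and
\begin{equation}\label{code}
|z\>_L=\sum_{g\in\mathbb F_2^{m-1}}|z,g\>^{\otimes n},\qquad z=0,1 .
\end{equation}
We call the bits of $g$ gauge bits. Any phase that depends on $x$ can be applied to one photon of the block. A photon can be removed by detecting it after a Hadamard interferometer, which only produces known signs. If the last bit of $x$ is instead read directly in this detection, one gauge bit is removed as well, and the logical qubit is undisturbed.

\emph{For $m\ge3$ and $n\ge5$, a CZ gate between two blocks can be performed with certainty. It uses one gauge bit and at most four photons from each block.}

To see this, fix the strings $x_A$ and $x_B$ of the two blocks; the general case follows by linearity. A Hadamard interferometer turns a photon of block $A$ into the pointer $\sum_\alpha(-1)^{\alpha\cdot x_A}|\alpha\>$, and similarly for $B$. In every pointer that we form, mode $t$ has an amplitude
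\begin{equation}
\phi_t=\pm(-1)^{\alpha_t\cdot x_A+\beta_t\cdot x_B},
\end{equation}
with a known sign and a known \emph{label} $(\alpha_t,\beta_t)$. Picture the labels as points of a $D\times D$ grid. A photon from $A$ fills a row, with one mode on each point, and a photon from $B$ fills a column. By Eq.~(\ref{merge}), a merge translates the labels of each pointer by the label of the clicked mode of the other. Rows thus remain rows, and columns remain columns.

First merge a photon from $A$ with one from $B$, using any partners. The labels form a cross. Make a second cross in the same way.

Now merge the two crosses. Describe each mode by its displacement from the center of its cross, and fix a string $e\ne0$. Pair the row mode $(\alpha,0)$ of the first cross with the column mode $(0,\alpha+e)$ of the second, and the column mode $(0,\beta)$ with the row mode $(\beta+e,0)$. After the merge the two centers differ by the sum of the clicked displacements, which is never zero. Hence the two rows are distinct or the two columns are distinct.

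If the rows are distinct, merge in one more photon from $A$, and otherwise one more from $B$, using $k=4$ and any partners. The pointer now has $5D$ modes on five lines. Three of the lines are parallel but not all equal, and the other two are perpendicular to them.

Call two modes \emph{compatible} if their labels differ in both $\alpha$ and $\beta$. We claim that some permutation $\pi$ of the modes makes every $t$ compatible with $\pi(t)$. Let $\Gamma(I)$ be the set of modes compatible with some member of a set $I$. By Hall's theorem \cite{hall} it is enough that $|\Gamma(I)|\ge|I|$ for all $I$. If $I$ violates this inequality, so does $I\setminus\Gamma(I)$, because its compatible modes lie in $\Gamma(I)\setminus I$. We may therefore assume that no two members of $I$ are compatible, and then their labels lie on one row or one column.

Any row or column holds at most $2D+3$ modes, which is less than half of the total for $D\ge8$. If $I$ contains two different labels, then every mode off their line is in $\Gamma(I)$, and the inequality holds. If $I$ has a single label, then $|I|\le5$. One of the three parallel lines misses that label and supplies $D-1\ge7$ compatible modes. This proves the claim.

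Finally, split each mode in two, mix one half of $t$ with one half of $\pi(t)$, and detect the photon. The Kraus operators $(\<t|\pm i\<\pi(t)|)/2$ form a complete measurement. Every outcome multiplies the state by
\begin{equation}
\phi_t\,[1\pm i(-1)^{a+b}]=\phi_t\,(1\pm i)(\mp i)^a(\mp i)^b(-1)^{ab},
\end{equation}
where $a=\alpha\cdot x_A$ and $b=\beta\cdot x_B$ are bits, and the strings $\alpha,\beta$ are known and \emph{nonzero}. The modulus does not depend on $x_A$ or $x_B$, and all the factors except $(-1)^{ab}$ are correctable phases. We have thus applied a CZ gate between $a$ and $b$.

It remains to tie $a$ to the logical bit $z_A$. If $a$ is the function $z_A$ itself, we just remove a gauge bit. Otherwise $a+z_A$ is a linear function of $x_A$ different from both $0$ and $z_A$. A linear change of coordinates that fixes $z_A$ makes it the last gauge bit. This change is a permutation of modes, and it preserves the states (\ref{code}). Reading that bit gives $a=z_A+\text{const}$. After the same step on $B$, the phase $(-1)^{ab}$ equals $(-1)^{z_Az_B}$ up to known local signs, and the gate is complete.

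The gate would be of little use if the blocks could only be made probabilistically. The block $|0\>_L+|1\>_L$ is a $D$-level GHZ state, and we now prove the following.

\emph{For any $n$ and any power of two $D\ge4$, the state $\sum_{j=1}^{D}|j\>^{\otimes n}$ can be prepared with certainty from a fixed finite number of Bell pairs.}

In a pair $|0\>|0\>+|1\>|1\>$, regard the first photon as a pointer and call the second a \emph{witness}. Draw the pair as an edge, with one pointer mode sitting at each end. In a merge, identify the two vertices at which the clicked modes sit, and call the result a \emph{joint}. Merging $N$ pairs gives a tree with $N$ edges and a pointer with $2N$ modes, one for each end of each edge. By Eq.~(\ref{merge}) and induction, $|\Phi_t\>$ is, up to a known sign, the product state in which every witness indicates the end of its edge nearer to the vertex of $t$.

Call a set of $D$ modes \emph{separated} if each member has $n$ ``private'' edges, every one of which cuts its vertex off from the vertices of all the other members. Since $D>2$, no edge is private to two members.

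Suppose that all the modes can be partitioned into separated sets. Send each set through a $D$-mode Fourier interferometer and detect the pointer. Whichever set $\{t_1,\dots,t_D\}$ fires, the witnesses are left in $\sum_j|\Phi_{t_j}\>$, up to known phases. Arrange its private edges in $n$ layers, each with one edge for every member, and measure all other witnesses in the basis $|0\>\pm|1\>$.

In a given layer, let $y_j$ and $h_j$ be the modes of the $j$th witness that point toward and away from $t_j$. Term $j$ has a photon in $y_j$ and a photon in each $h_i$ with $i\ne j$. Fourier transform the modes $h_i$ and count their photons. The $D$ input patterns are cyclic shifts of one another, and after the transform a shift multiplies each counting outcome by a known phase. The counts therefore reveal nothing about $j$, and one photon remains in $y_j$. Doing this in all $n$ layers gives the GHZ state.

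We must therefore force the tree, for all outcomes, to have such a partition. Define the \emph{weight} of a set of vertices as the fraction of modes that sit on it. When a tree is assembled from pieces of equal size, the weight of a set is the average of its weights in the pieces. Let $B_R$ bound the weight of any ball of radius $R$, and let $W_R$ bound the weight of the set of vertices within distance $R$ of any path. For a single pair we may take $B_0=1/2$ and all other bounds equal to 1. We put $B_{-1}=0$.

One \emph{round} combines eight pieces of equal size that obey these bounds, in three steps. First merge the pieces in pairs, with any partners. Each joint has weight at most $B_0\le1/2$. Second, merge the results in pairs, never partnering two modes that both sit at the joints just made. Those joints then stay distinct. Each of the two resulting trees has four pieces. Call a piece \emph{inner} if one of its modes clicked in the second step, and \emph{outer} otherwise, so that half of the modes are inner. Third, merge the two trees, partnering inner modes with outer modes.

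No vertex belongs to all the pieces of a four-piece tree, since it would have to equal both of its first joints. The center of a ball of radius $R$ thus lies outside at least one piece in four. The ball meets such a piece within a ball of radius $R-1$, and meets any other piece within a ball of radius $R$.

Similarly, no path has edges in all eight pieces. One of the four-piece trees is attached to the other at a vertex of an inner piece $T$. A path with edges in both trees runs into this tree from that vertex. It can leave $T$ for the outer piece paired with $T$, or for the other pair of pieces, but it cannot return, so it cannot do both. The neighborhood of the path meets a piece in which the path has no edge within a ball of radius $R$. It meets any other piece within the neighborhood of a path in that piece.

After the round we may therefore take
\begin{equation}
B_R'=\frac{3B_R+B_{R-1}}{4},\qquad W_R'=\frac{7W_R+B_R}{8}.
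\end{equation}
By induction, $q$ rounds give trees of $8^q$ edges with
\begin{equation}\label{thin}
B_R\le2^R\Big(\frac78\Big)^q,\qquad
W_R\le\Big(1+\frac{2^Rq}{7}\Big)\Big(\frac78\Big)^q ,
\end{equation}
whatever the outcomes.

Now put $K=4D$ and $\epsilon=1/(2K^2)$, and choose $q$ so that $W_{2n}\le\epsilon$. Take $K$ such trees as the pieces of a final assembly, each with $M$ modes. Merge them by repeated doubling into four \emph{quarters} of $D$ pieces each. Merge the quarters in pairs, at joints $v_1$ and $v_2$. The ball of radius $2n$ about either joint has weight at most $\epsilon$. We can therefore merge the two halves without partnering modes from these two balls, so that $v_1$ and $v_2$ end up more than $2n$ apart.

Every vertex $v$ is then at distance at least $n$ from $v_1$ or $v_2$. One of the two quarters meeting at that joint can be reached from $v$ only through the joint. Call this quarter $Q(v)$. The first $n$ edges on the way to the joint cut $v$ off from all of $Q(v)$.

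In each piece, consider the subtree spanned by the vertices that it shares with other pieces. This is a union of at most $K$ paths. Call a mode of the piece \emph{buried} if it sits at distance less than $n$ from the subtree, and \emph{exposed} otherwise. The first $n$ edges from an exposed mode toward the subtree cut it off from all other pieces. Two kinds of set are therefore separated: $D$ exposed modes from different pieces, and a buried mode at $v$ together with $D-1$ exposed modes from different pieces of $Q(v)$.

Each piece has at most $K\epsilon M$ buried modes. There are thus at most $M/2$ buried modes in all, while each piece has at least $M/2$ exposed ones. We can put every buried mode in its own set of the second kind without exhausting any piece, and this uses at most $DM/2$ modes.

The remaining modes are exposed, and their number is $\rho D$ for an integer $\rho\ge M$. List them piece by piece, and group together the positions that agree modulo $\rho$. No piece occupies more than $M$ consecutive positions, so these groups are sets of the first kind. This completes the partition, and with it the preparation of the GHZ state.

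The main result follows by combining the blocks with the gate. Replace each vertex of degree $d$ in the desired graph by a path of $2d-1$ vertices, and attach its $d$ bonds to the odd positions. The new graph has at most $4E$ vertices. Its bonds fall into three classes, none containing two adjacent bonds: the bonds of the paths alternate between two classes, and the original bonds form the third.

Prepare a block with $m=5$ and $n=14$ for each vertex, and apply the CZ gates class by class. A block that is idle in a given class simply drops a gauge bit, so that the gates act with $m=5$, 4 and 3 in turn. At least two photons remain in each block. Remove the last gauge bit and all photons but one. This leaves the cluster state of the new graph, and $\sigma_x$ measurements contract each path to a single vertex.

The number of successive steps is independent of the graph. Equation~(\ref{thin}) shows that $q=260$ suffices for $D=32$ and $n=14$, which gives $C=2^{789}$. We have made no attempt to optimize this constant, and it has no practical value. With discrete taps there are fewer than $2CE$ merges, so the failure probability is below $2CE\eta$. It can be made arbitrarily small without adding a single photon.

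It cannot, however, be made zero in this way. \emph{Starting from finitely many Bell pairs and single photons, no protocol made of discrete rounds of interference and counting prepares a connected cluster of three or more qubits with certainty.}

The argument adapts the maximal-count method of Ref.~\cite{lutkenhaus}. Write the state as a polynomial in creation operators. Initially it is a product of factors of degree at most two, and interferometers preserve this form. Read the counters one at a time, treating discarded modes as counted, and follow the branch in which each gives its largest possible count. Such an outcome selects the leading coefficient in one variable. This is the product of the leading coefficients of the factors, so the form is again preserved. The branch has positive probability, because only finitely many of its counts are nonzero and its zero counts are certain.

The polynomial of a connected cluster, on the other hand, is irreducible. It is homogeneous of degree one in the two modes of each qubit, so a factorization would split the qubits into two unentangled groups. With three or more qubits it cannot be a product of linear and quadratic factors. Continuous monitoring escapes this argument because the double count has probability zero.

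We turn now to the mean cost, starting with linear clusters. Type-I fusion of the ends of chains with $a$ and $b$ bonds gives either one chain of $a+b$ bonds, or chains of $a-1$ and $b-1$ bonds, with equal probability. Browne and Rudolph left the best strategy open. Gross, Kieling and Eisert \cite{gke} proved that at least 5 Bell pairs per bond are needed. Rohde and Barrett \cite{rohde} observed in simulations of related gates that it pays to join chains of equal length. We show that this rule is asymptotically optimal, and find its cost.

Let $\lambda_k=2^{-2^k}$, $c_0=1$ and $c_k=c_{k-1}/(4-2/\lambda_k)$, and define
\begin{equation}
u(l)=\sum_{k\ge0}c_k\lambda_k^{\,l}
=2^{-l}-\frac{4^{-l}}{4}+\frac{16^{-l}}{112}-\frac{256^{-l}}{56896}+\cdots .
\end{equation}
\emph{The least mean number of Bell pairs with which Type-I fusion of chain ends produces a chain of $L$ bonds lies between $s(L-2)$ and $sL+O(\log^2L)$, where}
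\begin{equation}
s=2u(0)/u(2)=6.47507\ldots .
\end{equation}

Since $\lambda_{k+1}=\lambda_k^2$, the series obeys $4u(l)=2u(l-1)+u(2l)$. It is convex, because its second difference satisfies
\[
\sum_kc_k\lambda_k^{\,l}(1-\lambda_k)^2\ge2^{-l}\Big(\frac14-\frac9{64}-10^{-4}\Big)>0 .
\]
As it tends to zero, it is also positive and decreasing. Put $U(l)=4u(l)/u(2)$. Then $U(0)=2s$, $U(1)=s+1$ and $U(l)<18\cdot2^{-l}$. Assign to a chain of $l$ bonds the value
\begin{equation}
V(l)=s(l-2)+U(l).
\end{equation}
This function is convex with $V(0)=0$ and $V(1)=1$. It is therefore increasing, and cutting or discarding chains never raises their total value.

In the mean change of value during a fusion the linear terms cancel, and the recurrence gives
\begin{multline}\label{drift}
\tfrac12\big[V(a+b)+V(a-1)+V(b-1)\big]-V(a)-V(b)\\
=\tfrac14\big[2U(a+b)-U(2a)-U(2b)\big]\le0 ,
\end{multline}
with equality for $a=b$. A new Bell pair adds exactly one unit of value. The mean number $\bar N$ of pairs used is therefore at least $V(L)>s(L-2)$, for every strategy.

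For the upper bound, let $\Lambda=\lceil\log_2L\rceil$. Fuse two chains whenever their lengths are equal or are both at least $\Lambda$, and otherwise take a new Bell pair. Stop when a chain reaches $L$ bonds. When a new pair is taken, the stock holds at most one long chain and one chain of each length below $\Lambda$. Fusion never adds bonds, so the stock never exceeds $L+\Lambda^2/2$ bonds. Its value is at most $s$ times this number.

By Eq.~(\ref{drift}), each of these fusions loses a mean value of at most $U(2\Lambda)/2<9/L^2$. Each removes a qubit, so there are at most two fusions per Bell pair. Applying these bounds after any fixed number of steps, and letting that number grow, gives
\begin{equation}
\bar N\,(1-18/L^2)\le s(L+\Lambda^2/2),
\end{equation}
as claimed. The strategy of Ref.~\cite{br} was thus within $0.4\%$ of optimal, and a real saving needs other gates.

Such a saving comes from combining three known ingredients. The first is the boosted Type-I fusion of Ref.~\cite{bartolucci}. With one ancillary Bell pair it succeeds with probability $3/4$, and otherwise measures both qubits in the computational basis. Fusing pairs onto a chain one at a time then gains half a bond for every two pairs \cite{melkozerov}, a cost of 4 per bond. The second is Grice's measurement \cite{grice}, which also uses one ancillary pair. On a maximally mixed input it projects onto a Bell state with probability $3/4$, and otherwise onto $|00\>$ or $|11\>$. The third is the repeat-until-success choice of basis \cite{lim}, which we apply directly to the qubits that carry the computation.

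Represent each logical qubit by a chain. Measuring its first qubit in an equatorial basis uses one bond and applies $HR_\theta$ or $HR_\theta Z$, where $H$ is the Hadamard gate, $Z=\sigma_z$ and $R_\theta=e^{i\theta Z/2}$. Feed the first qubits of two chains to Grice's measurement, with these two outcomes playing the roles of $\<0|$ and $\<1|$, and with an extra phase $i$ on one of the $\<1|$.

Apart from the factor $HR_\theta\otimes HR_{\theta'}$, the Bell outcomes apply $1\pm iZ_AZ_B$ or $Z_B\pm iZ_A$. Each is a CZ gate up to Pauli operators and a fixed shift of the angles. The other outcomes apply only Pauli operators. After one of those, a $\sigma_x$ measurement on each chain cancels the Hadamard gates, and we try again with both angles zero. All outcomes act unitarily, so their probabilities do not depend on the logical state.

With success probability $p$, a CZ gate together with one elementary rotation on each qubit thus takes $1/p$ attempts and $4/p-2$ bonds on average. Without boosting this is 6 bonds, compared with 8 in Ref.~\cite{br}, and costs $6s<38.9$ Bell pairs. With boosting the cost is
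\begin{equation}
4\times\frac{10}{3}+\frac43=\frac{44}{3}
\end{equation}
Bell pairs per gate.

This mean cost is compatible with certainty. Consider a circuit of fixed width with $G$ such gates. Run the probabilistic scheme, allowing the length of each chain and each supply of pairs to exceed its mean requirement by $\delta G$. By the law of large numbers, the chance that an allowance runs out tends to zero as $G$ grows. If one does run out, start again with the deterministic scheme. The switch is independent of the logical state, and $\delta>0$ is arbitrary. \emph{The computation then succeeds with probability one, never uses more than $O(G)$ Bell pairs, and uses $(44/3+o(1))G$ on average.} Any cheaper probabilistic scheme with concentrated cost can be given the same guarantee.

We have shown that the outcomes of linear optical measurements, although random, can all be made useful. Cluster states can be built with certainty from a fixed supply of Bell pairs, and continuous monitoring is what makes this possible. Our analysis assumes lossless components and instantaneous feed-forward, and we do not claim that $44/3$ is optimal. The CZ gate itself is small, interfering only five eight-level photons. The size of $C$ comes almost entirely from the preparation of the GHZ states, and finding an economical way to make them with certainty is the main problem that we leave open.

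\end{document}
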